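\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ducks on the torus: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schurov proved that a generic slow-fast system on the two-torus with a convex
slow curve has exactly two limit cycles, both of them canards, when the small
parameter lies in certain intervals accumulating at zero. We give a short
self-contained proof of his theorem in full. It needs no normal forms, no
invariant slow manifolds, no asymptotics at the folds and no second derivative
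of the Poincar\'e map. The main steps are two identities for the variational
equation and the contraction principle.
\end{abstract}

\section{Introduction}

A typical trajectory of a planar slow-fast system
\begin{equation}\label{eq-main}
  \dot x=f(x,y,\eps),\qquad \dot y=\eps g(x,y,\eps),\qquad 0<\eps\ll1,
\end{equation}
drifts along attracting arcs of the slow curve $M=\{f(x,y,0)=0\}$ and jumps
when it reaches a fold. Trajectories that follow a repelling arc over a distance
of order one are called \emph{ducks}, or \emph{canards}. To obtain a canard
cycle in the plane one normally has to tune a second parameter \cite{BCDD,DR}.

On the two-torus, $\eps$ itself does the tuning. Guckenheimer and
Ilyashenko~\cite{GI} found this effect in the family $\dot x=a-\cos x-\cos y$,
$\dot y=\eps$, and conjectured that it is generic. Schurov~\cite{S1} proved the
conjecture for convex slow curves. His proof rests on three lemmas about the
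Poincar\'e map, called Shape, Monotonicity and Convexity. It takes two normal form
theorems and the main monotonicity estimate from~\cite{GI}. The Convexity Lemma
needs in addition an estimate of the passage through a fold, which is derived
from the asymptotics of~\cite{MR} and the Denjoy--Schwartz distortion lemma.
Later work on nonconvex curves \cite{S2,S3} and on noninteger rotation
numbers~\cite{SS} builds on the same estimate. The recent WKB
approach of~\cite{A} concerns systems that reduce to a Riccati equation.

Here we prove the main theorem of~\cite{S1} without any of these tools. The
general scheme, in which two exponentially short arcs on a cross-section rotate
against each other as $\eps$ decreases, is that of \cite{GI,S1}. Three things
make the proof shorter.
\begin{itemize}
\item The Convexity Lemma is not needed. We make the two arcs so short that the
  stable cycle becomes a canard while they are still disjoint. The cycles can
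  then be counted by the contraction principle.
\item One identity, \eqref{eq-identity}, bounds the derivative of the flow along
  all trajectories, with no separate treatment of folds, jumps or rotations.
\item A second identity, \eqref{eq-w}, gives monotonicity in $\eps$.
\end{itemize}
Several other ideas are borrowed. Following one trajectory in both directions from
a fixed point is the heuristic picture of \cite[Section~2]{S3}, where it is also
noted that cycles which leave the repelling arc early are stable. Comparison with
a reference canard is used in~\cite{SS}. The functions $\Phi^\pm$ below are the
usual slow divergence integrals (see~\cite{DDR}), and their balance point plays
a role in the Convexity Lemma of~\cite{S1}.

In Section~\ref{sec-main} we state the theorem and deduce it from two lemmas.
Section~\ref{sec-est} contains the estimates for the variational equation, and
in Section~\ref{sec-proofs} the two lemmas are proved.

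\section{The main theorem and the Poincar\'e map}\label{sec-main}

\subsection{Short statement of the result}

From now on $(x,y)\in\bbT^2=\bbR^2/2\pi\bbZ^2$, and $f,g$ are smooth up to
$\eps=0$. We picture the $x$-axis as vertical.

\begin{theorem}[Schurov \cite{S1}]\label{thm-short}
Each system \eqref{eq-main} in a certain nonempty open set has an attracting
canard cycle for all $\eps$ in a sequence of intervals that accumulate at zero.
This cycle attracts every trajectory except one repelling cycle.
\end{theorem}

This is a consequence of Theorem~\ref{thm-main} below.

\subsection{Complete statement of the result}

The hypotheses are those of~\cite{S1}.
\begin{enumerate}
\item $g>0$.
\item The slow curve $M$ is smooth.
\item $M$ lifts to a closed convex curve in the open square $|x|<\pi$, $|y|<\pi$.
  Its leftmost and rightmost points are the \emph{jump points}
  $G^+=(\sigma^+,\tau^+)$ and $G^-=(\sigma^-,\tau^-)$, where $\tau^+<\tau^-$.
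\item $f_x(x,y,0)\ne0$ on $M\setminus\{G^+,G^-\}$.
\item $f_{xx}(x,y,0)\neq0$ and $f_y(x,y,0)\ne0$ at $G^\pm$.
\end{enumerate}
If $M$ has nonzero curvature, they persist under small perturbations. This
provides the open set of Theorem~\ref{thm-short}.

Put $v=f/g$. The phase curves of \eqref{eq-main} are the graphs of the solutions
$x(y)$ of
\begin{equation}\label{eq-v}
  \eps\,\frac{dx}{dy}=v(x,y,\eps).
\end{equation}
The differential of $v(\cdot,\cdot,0)$ does not vanish on $M$. After replacing
$x$ by $-x$ if necessary, we may therefore assume that $v(\cdot,\cdot,0)$ is
negative inside $M$ and positive outside. Then
\begin{equation}\label{eq-fold}
  v_x(G^\pm,0)=0,\qquad v_y(G^+,0)<0<v_y(G^-,0).
\end{equation}
Over $(\tau^+,\tau^-)$ the curve $M$ consists of two graphs
$M^\pm=\{x=s^\pm(y)\}$ with $s^-<s^+$. On this interval the functions
$\lambda^\pm(y)=v_x(s^\pm(y),y,0)$ satisfy $\lambda^-<0<\lambda^+$, so $M^-$ is
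stable and $M^+$ is unstable. Extend $\lambda^\pm$ by zero to $[-\pi,\pi]$. By
\eqref{eq-fold} they remain continuous. Set
\[
  \Phi^+(y)=\int_{-\pi}^{y}\lambda^+(t)\,dt,\qquad
  \Phi^-(y)=-\int_{y}^{\pi}\lambda^-(t)\,dt .
\]
On $[\tau^+,\tau^-]$ the function $\Phi^+$ strictly increases from zero, and
$\Phi^-$ strictly decreases to zero. So there is a unique
$y_*\in(\tau^+,\tau^-)$ with $\Phi^+(y_*)=\Phi^-(y_*)=:\Phi_*$.

Fix any $y_J\in(\tau^+,y_*)$ and a segment $J^+$ of the circle $\{y=y_J\}$ that
meets $M^+$ at an interior point and misses $M^-$. The choice made in~\cite{S1},
namely $J^+=[\sigma^+,\pi]\times\{\tau^++\delta\}$ with a small $\delta>0$, is a
special case.

\begin{definition}[\cite{S1}]
A trajectory is a \emph{canard} if it meets $J^+$.
\end{definition}

Let $P_\eps$ be the Poincar\'e map of the circle
$\Gamma=\{y=-\pi\}=\{y=\pi\}$, and let $\rho(\eps)$ be the rotation number of
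its lift, counted in full turns.

\begin{theorem}[Main theorem of \cite{S1}]\label{thm-main}
Under conditions 1--5 there are pairwise disjoint segments
$R_n=[\alpha_n,\beta_n]\subset(0,\infty)$, each containing two disjoint nonempty
open intervals $C_n^\pm$, such that:
\begin{enumerate}
\item $|R_n|=O(e^{-Cn})$ with some $C>0$.
\item $\alpha_n=O(1/n)$.
\item If $\eps$ is small and lies in no $R_n$, then $\rho(\eps)\in\bbZ$ and the
  system has exactly two periodic trajectories. They are hyperbolic, one is
  stable, and the other is an unstable canard.
\item If $\eps\in C_n^\pm$, the same holds, and the stable cycle is a canard too.
\end{enumerate}
In the last two cases the stable cycle attracts all trajectories other than the
unstable cycle.
\end{theorem}

The proof also shows that these canards converge to $M^+$ over every compact
subinterval of $(\tau^+,y_J]$ as $\eps\to0$. So they are canards in the sense of
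the Introduction as well.

\subsection{Two lemmas on the Poincar\'e map}

Let $u(y)=u(y,\eps)$ be the real-valued solution of \eqref{eq-v} with
$u(y_*)=\pi$. We call it the \emph{reference solution}. Its endpoints on $\Gamma$
and its total rotation are
\[
  p^\pm=u(\mp\pi)\bmod 2\pi,\qquad \theta(\eps)=u(\pi,\eps)-u(-\pi,\eps).
\]
Since $y_J<y_*$, we can fix two exponents $\kappa_1,\kappa_2$ with
\begin{equation}\label{eq-kappa}
  0<\Phi^+(y_J)<\kappa_1<\kappa_2<\Phi_* .
\end{equation}
They define two scales $r_i=r_i(\eps)=e^{-\kappa_i/\eps}$, with $r_2\ll r_1$.

\begin{lemma}[Shape]\label{lem-shape}
For small $\eps$ there are closed arcs $D^\pm\subset\Gamma$ such that:
\begin{enumerate}
\item $p^\pm\in D^\pm$ and $|D^\pm|<r_2/2$.
\item $P_\eps$ maps $\Gamma\setminus D^+$ into $D^-$, and $P_\eps^{-1}$ maps
  $\Gamma\setminus D^-$ into $D^+$. On these sets their derivatives are at most
  $1/2$.
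\end{enumerate}
Moreover, every trajectory that starts on $\Gamma$ within distance $2r_1$ of
$p^+$ is a canard.
\end{lemma}

\begin{lemma}[Monotonicity]\label{lem-monot}
There is $c>0$ such that $\theta'(\eps)\le-c/\eps^2$ for small $\eps$.
\end{lemma}

\subsection{Existence and uniqueness of canard cycles}

\subsubsection{The idea}

Everything depends on the distance
$d(\eps)=\operatorname{dist}(\theta(\eps),2\pi\bbZ)$ between $p^+$ and $p^-$. If
$d>r_2$, the arcs $D^\pm$ are disjoint, and each carries exactly one cycle. If
$d<r_1$, both arcs consist of canards. Each time $\theta$ passes a multiple of
$2\pi$, the distance $d$ runs twice through the range $r_2<d<r_1$. This gives the
intervals $C_n^\pm$.

\subsubsection{Intervals of the parameter and the count of cycles}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-monot}, $\theta\to+\infty$ as $\eps\to0$. Choose $\eps_0$ so
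that on $(0,\eps_0]$ both lemmas apply, $r_1<1$, and the functions $\theta$,
$\theta\pm r_1$, $\theta\pm r_2$ have derivatives at most $-1$. For large $n$ each
of these functions takes the value $2\pi n$ exactly once. Hence
\begin{align*}
  R_n&=\{\eps\in(0,\eps_0]:\ |\theta(\eps)-2\pi n|\le r_1(\eps)\},\\
  C_n^\pm&=\{\eps\in(0,\eps_0]:\ r_2(\eps)<\pm(\theta(\eps)-2\pi n)<r_1(\eps)\}
\end{align*}
are a segment $[\alpha_n,\beta_n]$ and two disjoint nonempty open intervals in
it. We keep only these large $n$; shifting the index does not affect the
statement. The $R_n$ are disjoint because $r_1<1$.

Equation \eqref{eq-v} gives $\theta(\eps)\le2\pi\max|v|/\eps$, while
$\theta(\beta_n)\ge2\pi n-1$. So $\alpha_n<\beta_n=O(1/n)$, and
\begin{equation}\label{eq-length}
  |R_n|\le\theta(\alpha_n)-\theta(\beta_n)\le2e^{-\kappa_1/\beta_n}=O(e^{-Cn}).
\end{equation}
This proves assertions 1 and 2.

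If $\eps$ is small and lies in no $R_n$, then $d>r_1$. If $\eps\in C_n^\pm$, then
$r_2<d<r_1$. In both cases $d>r_2>|D^+|+|D^-|$, so $D^+\cap D^-=\varnothing$. By
Lemma~\ref{lem-shape}, $P_\eps$ is then a contraction of $D^-$ into itself, and
$P_\eps^{-1}$ is a contraction of $D^+$ into itself. Their fixed points
$x_s\in D^-$ and $x_u\in D^+$ satisfy $P_\eps'(x_s)\le1/2$ and
$P_\eps'(x_u)\ge2$. In particular $\rho(\eps)\in\bbZ$.

An orbit of $P_\eps$ that visits $\Gamma\setminus D^+$ falls into $D^-$ and
converges to $x_s$. A point whose forward orbit stays in $D^+$ belongs to
$\bigcap_{m\ge0}P_\eps^{-m}(D^+)=\{x_u\}$. Thus $x_s$ attracts every point except
$x_u$, and there are no other periodic points.

Finally, $x_u$ lies within $r_2/2$ of $p^+$, so the unstable cycle is a canard. If
$\eps\in C_n^\pm$, then $x_s$ lies within $d+r_2/2<2r_1$ of $p^+$, so the stable
cycle is a canard too.
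\end{proof}

\section{The variational equation}\label{sec-est}

For a solution $x(y)$ of \eqref{eq-v} and $-\pi\le a\le b\le\pi$ put
\[
  L(a,b)=\int_a^b v_x(x(y),y,\eps)\,dy .
\]
By the variational equation, the transition map from $\{y=a\}$ to $\{y=b\}$ has
derivative $e^{L(a,b)/\eps}$ at $x(a)$. Also, along any solution,
\begin{equation}\label{eq-dv}
  \frac{dv}{dy}=\frac{v_x}{\eps}\,v+v_y .
\end{equation}
All terms $o(1)$ below refer to $\eps\to0$.

\subsection{An estimate valid for all trajectories}

Where $v\ne0$, equation \eqref{eq-dv} is the classical formula
$v_x/\eps=\frac{d}{dy}\ln|v|-v_y/v$. It shows that the motion away from $M$
contributes almost nothing to $L$. To make it usable on the whole torus we replace
$|v|$ by $\sqrt{v^2+\eps}$.

\begin{lemma}\label{lem-all}
Uniformly over all solutions and all $-\pi\le a\le b\le\pi$,
\[
  \int_a^b\lambda^-\,dy-o(1)\le L(a,b)\le\int_a^b\lambda^+\,dy+o(1).
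\]
\end{lemma}

\begin{proof}
By \eqref{eq-dv}, along any solution
\begin{equation}\label{eq-identity}
  v_x=\frac\eps2\,\frac{d}{dy}\ln(v^2+\eps)+h,\qquad
  h(x,y,\eps)=\frac{\eps}{v^2+\eps}\,(v_x-vv_y).
\end{equation}
The first term integrates to $O(\eps|\ln\eps|)$. So it suffices to show that
$\lambda^-(y)-o(1)\le h\le\lambda^+(y)+o(1)$ uniformly on $\bbT^2$. Since the
torus is compact and $\lambda^\pm$ are continuous, we may check this along
convergent sequences $(x_j,y_j,\eps_j)\to(x,y,0)$. If $(x,y)\notin M$, then
$h\to0$. If $(x,y)\in M$, then $v_x-vv_y$ tends to $\lambda^+(y)$ or to
$\lambda^-(y)$, and the factor in front of it lies in $[0,1]$. In both cases the
claim follows from $\lambda^-\le0\le\lambda^+$.
\end{proof}

\subsection{Trajectories that fall on the stable part}

The first assertion of the next lemma is a case of Tikhonov's theorem~\cite{T}.
The second is the fold estimate of~\cite{S1}, with the remainder $o(1)$ in place
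of a power of $\eps$. We prove both.

\begin{lemma}\label{lem-fall}
Fix $a\in(\tau^+,\tau^-)$ and a compact subset $K$ of the circle $\{y=a\}$ that
misses $M^+$. Then, uniformly over the solutions passing through $K$:
\begin{enumerate}
\item $x(y)\to s^-(y)$ modulo $2\pi$, uniformly on compact subsets of
  $(a,\tau^-)$.
\item $L(y,\pi)=-\Phi^-(y)+o(1)$, uniformly in $y\in[a,\pi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $K$ to the interval $(s^+(a)-2\pi,s^+(a))$. Given a small $\eta>0$, choose
smooth functions $\ell,m$ on $[a,\tau^--\eta]$ such that
\[
  s^+-2\pi<\ell<s^-<m<s^+,\qquad K\subset(\ell(a),m(a)),
\]
and $m-\ell<\eta$ for $y\ge a+\eta$. The function $v(\cdot,\cdot,0)$ is positive
on the graph of $\ell$ and negative on the graph of $m$. Hence for small $\eps$
we have $v>\eps\ell'$ on the first graph and $v<\eps m'$ on the second. So a
solution that starts in $K$ stays between the two graphs, which proves
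assertion~1.

As $v_x$ is bounded, assertion 1 implies that
\[
  \int_a^{\tau^-}|v_x(x(y),y,\eps)-\lambda^-(y)|\,dy\to0 .
\]
On $[\tau^-,\pi]$ we have $\lambda^\pm=0$, so $L=o(1)$ on all its subintervals
by Lemma~\ref{lem-all}. Together these give assertion~2.
\end{proof}

\begin{remark}[Time reversal]\label{rem-sym}
The substitution $(x,y)\mapsto(-x,-y)$ replaces $v$ in \eqref{eq-v} by
$v(-x,-y,\eps)$, which satisfies the same hypotheses and sign convention. It
exchanges $M^+$ with $M^-$, $\Phi^+$ with $\Phi^-$, and $P_\eps$ with
$P_\eps^{-1}$. It takes the reference solution to the new reference solution, up
to a shift by $2\pi$. So each statement about forward motion has a backward
counterpart. For instance, if $K$ misses $M^-$, then the solutions through $K$
converge to $s^+$ on compact subsets of $(\tau^+,a)$, and
$L(-\pi,a)=\Phi^+(a)+o(1)$.
\end{remark}

\section{Proofs of the lemmas on the Poincar\'e map}\label{sec-proofs}

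\subsection{Contraction: proof of Lemma~\ref{lem-shape}}

By \eqref{eq-kappa} we can fix levels $\tau^+<a^+<y_*<a^-<\tau^-$ with
$\Phi^\pm(a^\pm)>\kappa_2$. Fix closed arcs $I^\pm\subset\{y=a^\pm\}$ such that
$I^\pm$ meets $M^\pm$ at an interior point and misses $M^\mp$. Let $D^+$ be the
image of $I^+$ on $\{y=-\pi\}$ under the backward flow, and $D^-$ the image of
$I^-$ on $\{y=\pi\}$ under the forward flow. By Remark~\ref{rem-sym}, it is enough
to prove assertion~1 for $D^-$ and assertion~2 for $P_\eps$. We apply
Lemma~\ref{lem-fall} to three sets $K$.

First take $K=\{(\pi,y_*)\}$, which misses $M$. We see that $u$ crosses $I^-$,
that is, $p^-\in D^-$.

Next take $K=I^-$. This gives
\[
  |D^-|\le2\pi e^{(-\Phi^-(a^-)+o(1))/\eps}<r_2/2 .
\]

Finally let $K$ be the closure of $\{y=a^+\}\setminus I^+$. A solution that starts
in $\Gamma\setminus D^+$ passes through $K$. Hence it crosses $I^-$ and arrives in
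$D^-$. By Lemmas~\ref{lem-all} and~\ref{lem-fall}, at its starting point
\[
  \eps\ln P_\eps'=L(-\pi,a^+)+L(a^+,\pi)\le\Phi^+(a^+)-\Phi^-(a^+)+o(1).
\]
Since $a^+<y_*$, we have $\Phi^+(a^+)<\Phi^-(a^+)$. Thus $P_\eps'\le1/2$ for small
$\eps$.

It remains to prove the statement about canards. Let $x(y)$ be a solution with
$|x(-\pi)-u(-\pi)|\le2r_1$. Lemma~\ref{lem-all} applies to all solutions between
$x$ and $u$, so the mean value theorem and \eqref{eq-kappa} give
\[
  |x(y)-u(y)|\le2e^{(\Phi^+(y_J)-\kappa_1+o(1))/\eps}\to0
  \qquad\text{for }-\pi\le y\le y_J .
\]
By Remark~\ref{rem-sym}, $u\to s^+$ uniformly on compact subsets of
$(\tau^+,y_*)$. Therefore $x\to s^+$ uniformly on compact subsets of
$(\tau^+,y_J]$, and uniformly in the starting point. In particular all these
solutions cross $J^+$ for small $\eps$.\qed

\subsection{Monotonicity: proof of Lemma~\ref{lem-monot}}

By Remark~\ref{rem-sym} it is enough to show that
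$\partial_\eps u(\pi,\eps)\le-c/\eps^2$, because the same bound then holds for
the derivative of $-u(-\pi,\eps)$. The function $z=\partial_\eps u$ satisfies
\[
  \frac{dz}{dy}=\frac{v_x}{\eps}\,z-\frac{v-\eps v_\eps}{\eps^2},\qquad z(y_*)=0,
\]
where $v$ and its partial derivatives are evaluated along $u$. Fix a constant
$k\ge\max|v_\eps|$ and put
\[
  E(y)=e^{L(y,\pi)/\eps},\qquad w(y)=(v-k\eps)E(y).
\]
Variation of constants gives
\begin{equation}\label{eq-z}
  -\eps^2z(\pi)=\int_{y_*}^\pi(v-\eps v_\eps)E\,dy\ \ge\ \int_{y_*}^\pi w\,dy .
\end{equation}
From \eqref{eq-dv} and $E'=-v_xE/\eps$ we get
\begin{equation}\label{eq-w}
  w'=(v_y+kv_x)E .
\end{equation}

For $\eps=0$, consider the compact subset of the torus on which both $v\le0$ and
$v_y+kv_x\le0$. It lies in the closed region bounded by $M$, and by
\eqref{eq-fold} it does not contain $G^-$. So it lies in $\{y<y_1\}$ for some
$y_1\in(y_*,\tau^-)$. By compactness, for small $\eps$ at least one of $v-k\eps$
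and $v_y+kv_x$ is positive at each point with $y_1\le y\le\pi$. Thus
\begin{equation}\label{eq-barrier}
  w(y)\le0\ \Longrightarrow\ w'(y)>0\qquad\text{for }y\in[y_1,\pi].
\end{equation}

On $[y_*,y_1]$, Lemma~\ref{lem-fall} gives
$E\le e^{(-\Phi^-(y_1)+o(1))/\eps}$, so $w=o(1)$ there. On $[y_1,\pi]$,
by \eqref{eq-barrier}, a negative minimum of $w$ can be attained only at $y_1$.
Hence $w\ge-o(1)$ on the whole of $[y_*,\pi]$.

Now fix $y_2\in(\tau^-,\pi)$. On $[y_2,\pi]$ we have $v-k\eps\ge c_1>0$. So
$w(\pi)\ge c_1$, and $(\ln w)'=(v_y+kv_x)/(v-k\eps)$ is bounded uniformly in
$\eps$. It follows that $w\ge c_2>0$ on $[y_2,\pi]$, with $c_2$ independent of
$\eps$. By \eqref{eq-z},
\[
  -\eps^2z(\pi)\ge c_2(\pi-y_2)-o(1).
\]
This proves Lemma~\ref{lem-monot} and completes the proof of
Theorem~\ref{thm-main}.\qed

\begin{remark}
The intervals $C_n^\pm$ fill all of $R_n$ except an exponentially small fraction.
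Indeed, $E\le e^{o(1)/\eps}$ by Lemma~\ref{lem-fall}, so the equality in
\eqref{eq-z} and its backward counterpart give $|\theta'|\le e^{o(1)/\eps}$. By
\eqref{eq-length}, $\alpha_n/\beta_n\to1$. Since $\theta$ changes by at least
$r_1(\beta_n)$ on $R_n$, we get $|R_n|\ge e^{-(\kappa_1+o(1))/\beta_n}$. The
segment between $C_n^+$ and $C_n^-$ has length at most $2e^{-\kappa_2/\beta_n}$,
as in \eqref{eq-length}. Theorem~\ref{thm-main} makes no claim about this middle
segment, and we do not study it. The Convexity Lemma of~\cite{S1}, which we have
bypassed rather than reproved, bounds the number of fixed points there as well.
\end{remark}

\begin{remark}
The segment $J^+$ cannot be moved beyond $y_*$. If $y_*<y_J<\tau^-$, then by
Remark~\ref{rem-sym} and Lemma~\ref{lem-all} every solution that crosses $J^+$
satisfies $\eps\ln P_\eps'\ge\Phi^+(y_J)-\Phi^-(y_J)-o(1)>0$. So no stable fixed
point of $P_\eps$ corresponds to a canard.
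\end{remark}

\end{document}
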